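# Exact mobility edges in a non-Hermitian quasiperiodic lattice driven by an oscillating electric field

Claude

*Autonomous unpublished manuscript*

## Abstract

Mobility edges have been observed numerically in the non-reciprocal Aubry-André-Harper (AAH) chain under a slowly oscillating electric field, and were reported to disappear at high frequency and at strong non-Hermiticity. In this work, we treat the Floquet problem of the infinite chain without truncation, for fast drives and for weak drives. We reduce it exactly to a static nearest-neighbor equation and obtain a convergent formula for the inverse localization length. We prove that, for every non-Hermiticity and almost every frequency, however low, an arbitrarily weak field creates mobility edges. At high frequency the transition is generically not sharp. Its threshold shifts at order $\omega^{-2}$, and a parabolic mobility edge opens at order $\omega^{-4}$, with both coefficients given in closed form. In the Hermitian limit, the edges separate pure point from absolutely continuous spectrum.

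## I. Introduction

Periodic driving is a standard way of tuning transport in a lattice. A field of amplitude $\xi$ and frequency $\omega$ dresses the hopping $J$ with the Bessel factor $\mathcal J_0(\xi/\omega)$ [1]. In the AAH quasicrystal [2], this moves the delocalization-localization (DL) transition. With the asymmetric hopping $Je^{\pm h}$ of Hatano and Nelson [3], the static transition lies at potential strength $V=2Je^{|h|}$ for all energies at once [4].

Chakrabarty and Datta [5] studied the combination of these ingredients and found numerically that a slow drive generates mobility edges. They reported that the edges vanish above a threshold in $h$, and also at high frequency, where they obtained a sharp transition at $V=2Je^{|h|}\mathcal J_0(\xi/\omega)$. That formula comes from the time-averaged Hamiltonian. So do the results of Zhou [6] and the recent Floquet mobility edges of Das *et al.* [7], which are inherited from static models. For other protocols, drive-induced edges have been studied with approximate Floquet Hamiltonians and numerics [8]. Mobility edges have been proved for special static potentials [9], but we know of no proof that a drive creates them.

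In this work, we give such a proof. We classify the Floquet states by a single analytic function $\gamma(E)$ and show that the mobility edge is exactly $\gamma(E)=|h|$ (Theorem 1). We then show that edges survive at arbitrarily high frequency (Theorem 2), and occur at almost every frequency for every $h$ (Theorem 3).

We rely on Avila's global theory [10] and on the spectral formula for static Hatano-Nelson chains [11]. Our reduction is a noncommutative Weierstrass division. Related reductions of static long-range operators appear in Refs. [12]. The localization argument follows Jitomirskaya [13], whose result was extended to a class of even analytic potentials in Refs. [14]. The duality argument follows Ref. [15].

Section II introduces the model and Sec. III eliminates the photon sectors. Section IV derives the static equation and the function $\gamma$. The results are in Sec. V, and Sec. VI summarizes them together with their limits. Three longer arguments are placed in the Appendices.

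## II. The non-reciprocal chain in an oscillating field

The single-particle Hamiltonian of Ref. [5] is

$$\mathcal H_h(t)=J(e^hS+e^{-h}S^{-1})+\mathcal V+\xi\cos(\omega t)\,\hat n,\qquad \mathcal V=v(W+W^{-1}).\tag{1}$$

Here $(S\psi)_n=\psi_{n-1}$, $W=e^{ix}$ with $x=\phi+\hat n\beta$, $\beta=2\pi\alpha$ and $v=V/2$. Thus $WS=qSW$ with $q=e^{i\beta}$. We take $J,V>0$ and, without loss of generality, $h\ge0$. We assume that $\alpha$ is Diophantine, $|\sin\pi j\alpha|\ge c|j|^{-\nu}$ for $j\neq0$, which includes the golden mean.

Except in Sec. V D, the chain is infinite. We write $U_h$ for the propagator over one period $T$, and $\Sigma_h=\{E:e^{-iET}\in\operatorname{spec}U_h\}$ for the quasienergy spectrum.

Set $\theta=\omega t$, $K=\xi/\omega$, $g=J\mathcal J_0(K)\neq0$ and $\lambda=v/|g|$. Brackets denote averages over $\theta$, and a subscript $m$ denotes the coefficient of $e^{im\theta}$. Define zero-mean periodic functions $\eta,\zeta$ by

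$$\eta'=\frac{e^{iK\sin\theta}}{\mathcal J_0(K)}-1,\qquad \zeta'=\eta,\qquad\text{so that}\quad \eta_m=\frac{\mathcal J_m(K)}{im\mathcal J_0(K)}.\tag{2}$$

Let $\Lambda=g(\eta S+\bar\eta S^{-1})$. At $h=0$, the periodic change of frame $\psi=e^{-iK\hat n\sin\theta}e^{-i\Lambda/\omega}\tilde\psi$ turns Eq. (1) exactly into $H_A+B(\theta)$, where

$$H_A=g(S+S^{-1})+\mathcal V,\qquad B=e^{i\Lambda/\omega}\mathcal Ve^{-i\Lambda/\omega}-\mathcal V.\tag{3}$$

Every operator for $h>0$ follows by the substitution $S\to e^hS$.

## III. Eliminating the photon sectors in the Floquet approach

### A. Known results for static chains

For an analytic periodic function $f$, possibly complex, let $L_f(s)$ be the Lyapunov exponent of

$$g(u_{n+1}+u_{n-1})+f(\phi+n\beta-is)\,u_n=0 .$$

We use three sets of facts.

**(F1)** $L_f(s)$ is continuous in $f$ [16]. It is convex and piecewise affine in $s$, with integer slopes. The transfer matrices are uniformly hyperbolic (UH) at $s$ if and only if $L_f(s)>0$ and $L_f$ is affine near $s$ [10].

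**(F2)** The operator $g(e^\mu S+e^{-\mu}S^{-1})+f(x)$ is invertible if and only if either $|\mu|>L_f(0)$, or $|\mu|<L_f(0)$ and the transfer matrices are UH [11].

**(F3)** Let $\ell(z)$ be the Lyapunov exponent of $H_A-z$, and $\sigma_A$ the spectrum of $H_A$.

- At imaginary phase $s$ the exponent is $\max\{\ell(z),\ln\lambda+|s|\}$ [10].
- On $\sigma_A$, $\ell=\max\{0,\ln\lambda\}$ [16]. By the Thouless formula it is strictly larger elsewhere, and it diverges as $z\to\infty$.
- The set $\sigma_A$ is a symmetric Cantor set containing $0$. It has measure zero if $\lambda=1$, and otherwise the density of states is absolutely continuous [17].

For a compact set $\mathcal R\subset\mathbb R^2$, the series $X=\sum X_{jk}S^jW^k$ form a Banach algebra under

$$\|X\|_{\mathcal R}=\sum_{j,k}|X_{jk}|\max_{(\mu,s)\in\mathcal R}e^{j\mu+ks}.$$

The functional $\tau(X)=X_{00}$ is a bounded trace on it.

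By (F1)–(F3), $H_A-z$ with $(S,W)\to(e^\mu S,e^sW)$ is invertible on each of the convex open sets

$$\begin{aligned}
O_0(z)&=\{\ell(z)>\max(|\mu|,\ln\lambda+|s|)\},\\
O_S(z)&=\{\mu>\max(\ell(z),\ln\lambda+|s|)\},\\
O_W(z)&=\{\ln\lambda+s>\max(\ell(z),|\mu|)\}.
\end{aligned}$$

On each set the inverse is holomorphic in the complexified $(\mu,s)$ and periodic in the imaginary directions. By Cauchy's estimates, it is a single Laurent series with finite norm on every compact subset.

We call the inverses of $F_0=H_A-E$ on $O_S(E)$ and $O_W(E)$, respectively, $G_S$ and $G_W$. The Neumann series at large $\mu$ shows that $G_S$ contains only negative powers of $S$. Likewise, $G_W$ contains only negative powers of $W$.

### B. The two driving regimes

We work in a disc $\mathbb D$ of quasienergies, centered on the real axis, for which there are $s_0$ and $\mu_0>h$ with

$$\ell(E)<\ln\lambda+s_0<\mu_0<\ell(E+m\omega)\qquad(E\in\overline{\mathbb D},\ m\ne0).\tag{4}$$

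By (F3), this can be arranged in two regimes.

- **Fast drive.** The parameters $(K,V,h)$ range over a compact set with $V>0$ and $\mathcal J_0(K)\neq0$, and $\omega$ is sufficiently large. The disc is centered at $0$, with a fixed radius exceeding $2(2J\cosh h+V)$. Its inner half contains the entire spectrum modulo $\omega$.
- **Weak drive.** Fix any $\omega>0$ and $h\geq0$. Let $\sigma_*$ be $\sigma_A$ at $g=J$, $v=Je^h$. Choose $E_0\in\sigma_*$ that is *nonresonant*, meaning $E_0+m\omega\notin\sigma_*$ for all $m\neq0$. The disc is a small one around $E_0$, $V$ is close to $2Je^h$, and $K$ is sufficiently small.

Unlabelled norms refer to the rectangle $[-\mu_0,\mu_0]\times[-s_0,s_0]$. By Eq. (4), the resolvents $R_m=(H_A+m\omega-E)^{-1}$, $m\ne0$, are uniformly bounded in this norm. Also, $G_S$ is bounded on the side $\mu=\mu_0$ of the rectangle, and $G_W$ is bounded at the point $(0,s_0)$. In both regimes $\sum_m\|B_m\|=O(K/\omega)$ is as small as we wish.

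A Floquet state $\tilde\psi=e^{-iEt}\sum_m\Psi_me^{im\theta}$ solves [18]

$$(H_A+m\omega-E)\Psi_m+\sum_{m'}B_{m-m'}\Psi_{m'}=0.\tag{5}$$

A Neumann series solves the equations with $m\ne0$ uniquely as $\Psi_m=Q_m\Psi_0$, with $\sum\|Q_m\|=O(K/\omega)$. What remains is $F\Psi_0=0$, where $F=F_0+P$ and

$$P=B_0+\sum_{l\ge1}(-1)^l\sum_{m_1,\dots,m_l\neq0}B_{-m_1}R_{m_1}B_{m_1-m_2}\cdots R_{m_l}B_{m_l}.\tag{6}$$

Since $\langle\Lambda\rangle=0$, we have $\|P\|=O(K^2/\omega^2)$. Because $F$ is the Schur complement of Eq. (5), $E\in\Sigma_h$ if and only if $F$ with $S\to e^hS$ is not invertible.

The relations $\eta(\theta+\pi)=\bar\eta(\theta)=-\eta(-\theta)$ give four symmetries.

1. The reflection $\iota:(S,W)\to(S^{-1},W^{-1})$ sends $B_m$ to $(-1)^mB_m$. Hence $\iota P=P$.
2. Each $B_m$ is a real matrix. Hence $P$ is real for real $E$.
3. At fixed $K$, $\omega\to-\omega$ sends $B_m$ to $(-1)^mB_{-m}$ and $R_m$ to $R_{-m}$. Hence $P$ is even in $\omega$.
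4. The map $(S,W)\to(-S,-W)$ sends $P(E,\omega)$ to $-P(-E,-\omega)$.

## IV. Phase analysis at finite frequency

### A. An exact static equation

**Lemma 1.** *After an arbitrarily small decrease of $s_0$,*

$$F=Z_1\,[F_0+p(x)]\,Z_2,\tag{7}$$

*where $Z_1-1$, $Z_2-1$ and $p$ have norm $O(\|P\|)$. The function $p$ is even in $x$, holomorphic in $E$, and real for real $E$.*

*Proof.* Let $\Pi_>$ and $\Pi_<$ keep the positive and the negative powers of $S$. Define

$$\mathcal DX=\Pi_>(XG_S)+\Pi_<(X\,\iota G_S).$$

This map is bounded, because positive powers attain their maximal weight on the side $\mu=\mu_0$, and negative powers on the opposite side.

Multiplication by $F_0$ changes the power of $S$ by at most one. The terms $S^j$ with $j\ge2$ in $(\mathcal DX)F_0$ therefore agree with those in $XG_SF_0=X$. The same holds for $j\le-2$. So $(\mathcal DX)F_0-X$ is tridiagonal.

For small $P$, the equation $Y=-\mathcal D[(1+Y)P]$ is a contraction, and its solution is $O(\|P\|)$. With $X=(1+Y)P$, the operator $(1+Y)F=F_0-[(\mathcal DX)F_0-X]$ is tridiagonal. The construction commutes with $\iota$, so

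$$(1+Y)F=ge^{a(x)}S+ge^{a(-x)}S^{-1}+d(x),$$

with $a$ small and $d$ even.

Let $w$ have Fourier coefficients $w_0=0$ and $w_k=(a_{-k}-a_k)/(2i\sin k\beta)$. As $\alpha$ is Diophantine, $w$ is $O(\|P\|)$ in any narrower strip. It is even and satisfies $w(x-\beta)-w(x+\beta)=a(x)-a(-x)$. Hence $\tilde w(x)=a(x)-w(x-\beta)$ is also even, and

$$(1+Y)F=e^{\tilde w}\big[g(S+S^{-1})+de^{-w-\tilde w}\big]e^{w}.$$

This is Eq. (7). Each step preserves holomorphy in $E$ and reality. ∎

The driven problem has thus become

$$g(u_{n+1}+u_{n-1})+f_E(\phi+n\beta)u_n=0,\qquad f_E=V\cos x-E+p.\tag{8}$$

All these operations are bounded on sequences that grow or decay at rates below $\mu_0$. Among such sequences, the solutions of $U_0\psi=e^{-iET}\psi$ are exactly $\psi=Qu$, where $u$ solves Eq. (8) and

$$Q=e^{-i\Lambda(0)/\omega}\Big(1+\sum_{m\ne0}Q_m\Big)Z_2^{-1}.$$

Since $Q$ is close to $1$, it is invertible and preserves these rates. The Floquet states of $U_h$ are $e^{h\hat n}Qu$.

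### B. The identifier of the phases

We define

$$\gamma(E)=\ln\lambda+\tau\ln(1+G_WP)-\tau\ln(1+G_SP).\tag{9}$$

The logarithms are convergent power series, and their traces are determinants of Fuglede-Kadison type [19]. The function $\gamma$ is holomorphic in $E$. By the symmetries of Sec. III B, it is real on the real axis and even in both $E$ and $\omega$.

Write $L(E,s)$ for the Lyapunov exponent of Eq. (8) at imaginary phase $s$, and $L(E)=L(E,0)$.

**Lemma 2.** *For $|s|\le s_0$,*

$$L(E,s)=\max\{L(E),\operatorname{Re}\gamma(E)+|s|\}.\tag{10}$$

*For $E\in\Sigma_0\cap\mathbb D$, one has $L(E)=\max\{0,\gamma(E)\}$.*

*Proof.* Along a path near $1$, $\frac{d}{dt}\tau\ln X_t=\tau(X_t^{-1}\dot X_t)$. Hence $\tau\ln$ is additive on products of elements near $1$. For $G=G_S$ or $G_W$, Eq. (7) gives $1+GP=(GZ_1F_0)(1+Gp)Z_2$. By cyclicity,

$$\tau\ln(1+GP)=\tau\ln Z_1+\tau\ln(1+Gp)+\tau\ln Z_2 .$$

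The $Z$ terms cancel in Eq. (9). Moreover $\tau\ln(1+G_Sp)=0$, since $G_Sp$ contains only negative powers of $S$. Therefore $\gamma=\ln\lambda+\tau\ln(1+G_Wp)$.

Take $s$ near $s_0$. The operator $F_0+tp$ at imaginary phase $s$ is invertible for $0\le t\le1$, so its transfer matrices are UH. Let $u^\pm$ be its solutions decaying at $\pm\infty$. First-order perturbation of the expanding multiplier gives

$$\frac{dL}{dt}=\operatorname{Re}\int\frac{d\phi}{2\pi}\,\frac{p\,u_0^-u_0^+}{g(u_0^-u_1^+-u_1^-u_0^+)}=\operatorname{Re}\tau[(F_0+tp)^{-1}p].$$

At $t=0$ the exponent is $\ln\lambda+s$. Integration over $t$ yields $L(E,s)=\operatorname{Re}\gamma+s$.

Since $f_E$ is even, $L(E,s)$ is even in $s$. Convexity and the integer slopes now give Eq. (10). If $E\in\Sigma_0$, the transfer matrices at $s=0$ are not UH. By (F1), either $L(E)=0$, or $L(E,s)$ has a corner at $s=0$ and $L(E)=\gamma(E)$. ∎

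## V. Results and discussions

### A. The metal-insulator transition

We call $\phi$ *typical* if $|\sin(\phi+j\pi\alpha)|\ge c(1+|j|)^{-\nu}$ for all $j\in\mathbb Z$, for some $c,\nu>0$. Almost every $\phi$ is typical.

**Theorem 1.** *In either regime, the following holds within $\mathbb D$.*

*(a) For typical $\phi$, the Hermitian chain has pure point quasienergy spectrum where $\gamma>0$. Each eigenstate there obeys*

$$\limsup_{n\to\pm\infty}|n|^{-1}\ln|\psi_n|=-\gamma(E).$$

*For almost every $\phi$, its spectrum is purely absolutely continuous where $\gamma<0$.*

*(b) For $h>0$,*

$$\Sigma_h=\{E\in\Sigma_0:\gamma(E)\ge h\}\ \cup\ \{E\notin\Sigma_0:L(E)=h\}.\tag{11}$$

*For typical $\phi$, eigenvalues are dense in $\Sigma_0\cap\{\gamma>h\}$. Their eigenstates decay at the rates $\gamma-h$ to the right and $\gamma+h$ to the left. Every point of the second set in Eq. (11) carries an extended Floquet state $e^{ikn}b(\phi+n\beta)$, with $k$ real and $b$ analytic and periodic, and carries no normalizable state.*

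*Proof.* (a) Spectrally almost every $E$ admits a polynomially bounded Floquet state [20], and hence such a solution of Eq. (8). Where $\gamma>0$, Lemma 2 gives $L(E,s)=\gamma+|s|$. Appendix A shows that the solution then decays at the rate $\gamma$. The spectral measure is therefore carried by eigenvalues. The case $\gamma<0$ is treated in Appendix B.

(b) Equation (11) follows from Eq. (7), (F2) and Lemma 2. The localized states are those of part (a), multiplied by $e^{hn}$.

On the second set the transfer matrices are UH. Their contracting direction has an analytic nonvanishing section, on which they act by a scalar multiplier. The winding number of this multiplier is, up to sign, the slope of $L(E,s)$ at $s=0$. That slope is zero by evenness. The logarithm of the multiplier is thus periodic, and for Diophantine $\alpha$ it equals a constant plus a difference $\varphi(x+\beta)-\varphi(x)$.

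This gives a solution $u_n=e^{(ik-h)n}\tilde b(\phi+n\beta)$, and $e^{h\hat n}Qu$ has the stated form. Every independent solution grows as $n\to+\infty$, so no state is normalizable. ∎

The mobility edges are therefore the real solutions of

$$\gamma(E_c)=h.\tag{12}$$

As usual in quasiperiodic systems, $E_c$ may lie in a spectral gap.

We call the chain *mixed* if $\Sigma_0$ has points $E_1,E_2$ in the inner half of $\mathbb D$ with $\gamma(E_1)<h<\gamma(E_2)$. Localized and extended states then coexist. For $h=0$ this is part (a).

For $h>0$, part (b) supplies localized states near $E_2$. In a mixed chain $\ln\lambda=h+o(1)$, and $L\to\ell$ uniformly as $\|P\|\to0$. Hence $L(E_1+i\rho)>h$ for a fixed small $\rho>0$, whereas $L(E_1)<h$. By continuity, an extended state with non-real quasienergy lies between these two points.

### B. Mobility edges under a fast drive

**Theorem 2.** *In the fast regime,*

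$$\gamma(E)=\ln\frac{V}{2|g|}-\frac{A}{\omega^2}+\frac{C_0+CE^2}{\omega^4}+O(K^2\omega^{-6}),\tag{13}$$

*where $C_0$ does not depend on $E$ or $\omega$, and*

$$\begin{aligned}
A&=4\sin^2(\pi\alpha)\,\big[g^2\langle|\eta|^2\rangle-v^2\langle\eta^2\rangle\big],\\
C&=16\sin^3(\pi\alpha)\sin(3\pi\alpha)\,\big[g^2\langle|\zeta|^2\rangle+v^2\kappa\big],\\
\kappa&=-\langle\zeta^2\rangle+\langle\zeta\eta^2\rangle+\tfrac14\langle\eta^2\rangle^2+\tfrac1{12}\langle\eta^4\rangle .
\end{aligned}\tag{14}$$

*Fix $h\geq 0$ and evaluate $A$ and $C$ at $v=|g|e^h$. Then $C\ne0$ for $0<|K|\le\frac12$, and for all other $K$ outside a discrete set. If $C\neq0$ and $\omega$ is large, the band center $E=0$ crosses Eq. (12) at*

$$V_*=2|g|e^{h}\big[1+A\omega^{-2}+O(\omega^{-4})\big].\tag{15}$$

*The chain is mixed in a window of $V$ adjacent to $V_*$, of relative width $|C|\,\|H_A\|^2\,\omega^{-4}[1+o(1)]$. In this window there is exactly one pair of mobility edges,*

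$$E_c^2=\frac{\omega^4}{C}\ln\frac{V_*}{V}\,\big[1+O(\omega^{-2})\big].\tag{16}$$

*Proof.* Equations (13) and (14), and the nonvanishing of $C$, are derived in Appendix C. The remainder is holomorphic in $E^2$ and $V$. Cauchy's estimates therefore give

$$\frac{\partial\gamma}{\partial\ln V}=1+O(\omega^{-2}),\qquad \frac{\partial\gamma}{\partial(E^2)}=\frac{C}{\omega^4}+O(K^2\omega^{-6}).$$

These imply Eqs. (15) and (16) and the uniqueness of the pair. At $h=0$, Eq. (5) is self-adjoint with $B\to0$, so $\Sigma_0\cap\mathbb D$ converges to $\sigma_A$. On $\sigma_A$, $|E|$ takes the extreme values $0$ and $\|H_A\|$, which fixes the width. ∎

The first term of Eq. (13) reproduces the critical line of Refs. [5,6]. The mixed window lies four orders beyond it, and the first correction does not reveal it. For small $K$,

$$A\simeq2K^2\sin^2(\pi\alpha)(J^2+v^2),\qquad C\simeq8K^2\sin^3(\pi\alpha)\sin(3\pi\alpha)(J^2+v^2).\tag{17}$$

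The remainder in Eq. (13) also carries the factor $K^2$. The theorem thus applies when $\omega\to\infty$ at fixed $\xi\ne0$ as well.

For the golden mean and $0<|K|\le\frac12$, we have $C<0$. The band center then localizes first, while the band edges are still delocalized.

At $J=1$, $h=0.1$, $\xi=2$ and $\omega=4\pi$, the leading formula gives a relative width of at most about $10^{-4}$. So narrow a window would look like a sharp transition in Ref. [5].

### C. Mobility edges at almost every frequency

**Theorem 3.** *For every $h\ge0$ there is an open set $\Omega_h\subset(0,\infty)$ of full Lebesgue measure with the following property. For each $\omega\in\Omega_h$ and all sufficiently small $\xi\ne0$, the chain is mixed on an interval of $V$ near $2Je^h$, of length at least $c\,\xi^2$ with $c=c(\omega,h)>0$. It then has at least two mobility edges, $\pm E_c$.*

*Proof.* **Step 1: almost every $\omega$ has a nonresonant energy.** For $h=0$ the set $\sigma_*$ is null, so any fixed $E_0$ is nonresonant for almost every $\omega$.

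Let $h>0$, and suppose that every point of $\sigma_*$ is resonant. Finitely many closed sets $\{E\in\sigma_*:E+m\omega\in\sigma_*\}$ then cover $\sigma_*$. One of them must contain a nonempty portion $\sigma_*\cap I$, with $I$ an open interval with rational endpoints. Thus $m\omega$ belongs to the closed set

$$\mathcal T_I=\{t:(\sigma_*\cap I)+t\subset\sigma_*\}.$$

The portion has positive measure, because the density of states is absolutely continuous and has support $\sigma_*$. By Steinhaus' theorem, the sum of two sets of positive measure contains an interval. Since $\sigma_*$ contains no interval, $\mathcal T_I$ is null. There are only countably many pairs $(I,m)$, so the exceptional frequencies form a null set.

**Step 2: the drive makes $\gamma$ depend on energy.** Put $\mathcal I=J(S-S^{-1})$. Since $\eta=-iK\cos\theta+O(K^2)$, Eqs. (6) and (9) give, for $V=2Je^h+O(K^2)$,

$$\gamma=\ln\lambda+K^2\Gamma(E,\omega)+O(K^3),\qquad \Gamma=\frac{\tau(G_WN)-\tau(G_SN)}{4\omega^2},$$

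$$N=[\mathcal I,[\mathcal I,\mathcal V]]-[\mathcal I,\mathcal V](R_1+R_{-1})[\mathcal I,\mathcal V].$$

Here $\Gamma$ is evaluated at $g=J$, $v=Je^h$.

Fix $E_0\in\sigma_*\setminus\{0\}$. Whenever $E_0\pm\omega\notin\sigma_*$, with $\omega$ complex, we have $\ell(E_0\pm\omega)>\ell(E_0)$. The traces then converge for a suitable rectangle, and their values do not depend on its choice. So $\partial_E\Gamma(E_0,\omega)$ is holomorphic in $\omega$ outside a compact subset of the real line. This domain is connected. For large $\omega$, Theorem 2 gives

$$\partial_E\Gamma=16\sin^3(\pi\alpha)\sin(3\pi\alpha)J^2(1+e^{2h})E_0\,\omega^{-4}+O(\omega^{-6})\neq0.$$

Hence $\partial_E\Gamma(E_0,\cdot)$ has only countably many zeros.

Let $\Omega_h$ consist of the frequencies for which some nonresonant $E_0\ne0$ has $\partial_E\Gamma\neq0$. This set is open. Nonresonance is also an open condition on $E_0$, so in Step 1 we may choose $E_0$ from a fixed countable dense subset of $\sigma_*\setminus\{0\}$. Therefore $\Omega_h$ has full measure.

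**Step 3: both kinds of state occur.** Shrink $\mathbb D$ so that $\partial_E\Gamma\neq0$ on its closure. As $\sigma_*$ has no isolated points, it contains $E_1,E_2$ in the inner half of $\mathbb D$ with $\Gamma(E_1)<\Gamma(E_2)$. Choose $V$ so that $\ln\lambda=h-K^2t$, with $t$ in a compact subinterval of $(\Gamma(E_1),\Gamma(E_2))$. Then

$$\gamma-h=K^2(\Gamma-t)+O(K^3).$$

By self-adjoint perturbation theory, $\Sigma_0$ has points within $O(K)$ of $E_1$ and of $E_2$. For small $K\neq0$, $\gamma-h$ has opposite signs at these points. The chain is therefore mixed, with an edge $E_c$ between them.

Evenness of $\gamma$ gives the edge $-E_c$. It is distinct from $E_c$ modulo $\omega$, because $-E_0\in\sigma_*$ and nonresonance imply $2E_0\notin\omega\mathbb Z$. ∎

Intersecting the sets $\Omega_h$ over rational $h$, we see that almost every frequency supports mobility edges at arbitrarily large non-Hermiticity. At such frequencies the infinite chain has no threshold in $h$ beyond which the edges cease to exist.

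### D. Wannier-Stark localization and the skin effect

Wannier-Stark states decay faster than any exponential. The states of Theorem 1 have a finite decay rate, so they are of Anderson type. This confirms, in both regimes, the loss of Wannier-Stark localization observed in Ref. [5].

On an open chain, the imaginary gauge argument of Ref. [3] holds for all parameters, because $e^{h\hat n}$ commutes with the drive:

$$U_h=e^{h\hat n}U_0e^{-h\hat n}.$$

All quasienergies are therefore real. The right and left eigenvectors are $e^{\pm hn}\psi_n$, where $\psi$ is an eigenvector of $U_0$. The skin effect is just this envelope.

Any participation ratio built from the product of left and right eigenvectors is then independent of $h$. The complex open-chain quasienergies and the $h$-dependent fractal dimension reported in Ref. [5] thus cannot be properties of Eq. (1). A possible numerical cause is the condition number of $e^{h\hat n}$, which exceeds $10^{12}$ for $h=0.2$ and $144$ sites.

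## VI. Conclusions

In summary, the driven chain is exactly equivalent, at each quasienergy in the regimes considered, to a static chain, and its mobility edges solve $\gamma(E)=h$. A weak field produces such edges at almost every frequency and for every non-Hermiticity. A fast drive produces the parabolic edge of Eq. (16), so the sharp high-frequency transition generically holds only in the limit $\omega\to\infty$.

The results have the following limits.

- We have not computed how large $\omega$, or how small $\xi$, must be. Nor have we evaluated $C_0$.
- Drives that are both slow and strong, such as $\omega=\pi/2$ with $\xi=1.7$ in Ref. [5], are not covered. Neither are the zeros of $\mathcal J_0$.
- For a weak drive, we describe only the neighborhoods of nonresonant energies.
- The theorems concern the infinite chain, and the localization statements exclude a null set of phases that contains $\phi=0$.

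## Appendix A: Localization

*Claim.* Let $f$ be even and analytic, with $L_f(s)=L+|s|$ for $|s|\le s_0$ and $L>0$. For typical $\phi$, every nonzero polynomially bounded solution satisfies $\limsup_{n\to\pm\infty}|n|^{-1}\ln|u_n|=-L$.

We use the interpolation method of Ref. [13], with a Fourier truncation of the determinants of the kind used in Refs. [14,21]. Set $g=1$.

Let $\Delta_k(y)$ be the determinant of the operator on $k$ consecutive sites with center $c$, where $y=y_c=\phi+c\beta$. It is even in $y$. The uniform subadditive bound [22] gives

$$|\Delta_k(y+is)|\le e^{k(L+|s|+o(1))}\qquad(s=0,\pm s_0).\tag{A1}$$

The entries of the $k$-step transfer matrix are, up to signs and shifts, $\Delta_k$, $\Delta_{k-1}$ and $\Delta_{k-2}$. For each large $n$ we can thus choose $k$ with $|k-n|\le2$ and $\max_y|\Delta_k|\ge e^{k(L-o(1))}$.

Truncate the Fourier series of $\Delta_k$ at degree $d=\lceil1.1k\rceil$. This gives a polynomial of degree $d$ in $\cos y$. By Eq. (A1), the error is at most $e^{k(L-s_0/10+o(1))}$.

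Interpolate this polynomial at $d+1$ nodes $y_c$. The centers form two strings of consecutive values, one within $0.3k$ of $0$ and one within $0.3k$ of $n$. The Lagrange basis polynomials are

$$\prod_{c'\neq c}\frac{2\sin\frac{y+y_{c'}}2\ \cdot\ 2\sin\frac{y-y_{c'}}2}{2\sin\frac{y_c+y_{c'}}2\ \cdot\ 2\sin\frac{y_c-y_{c'}}2}.$$

By the conditions on $\alpha$ and $\phi$, each factor in the denominator exceeds $k^{-M}$ in modulus, for some $M$. The function $\max\{\ln|2\sin t|,-M\ln k\}$ has mean $O(k^{-M})$ and variation $O(\ln k)$. By Koksma's inequality and the Diophantine discrepancy bound [23], its sums over strings of $O(k)$ consecutive points $t+j\pi\alpha$ are $o(k)$, uniformly in $t$. Hence every basis polynomial is bounded by $e^{o(k)}$.

It follows that $|\Delta_k(y_c)|\ge e^{k(L-o(1))}$ at one of the nodes. On the corresponding block $[n_1,n_2]$, Cramer's rule and Eq. (A1) give

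$$|u_j|\le e^{o(k)}\big(e^{-L(j-n_1)}|u_{n_1-1}|+e^{-L(n_2-j)}|u_{n_2+1}|\big).$$

If the center were in the first string, $|u_0|+|u_1|$ would be exponentially small in $n$, which is false for large $n$. So the block contains $n$, and its ends lie at distances between $0.19n$ and $0.81n$ from $n$.

Let $\varrho=\limsup n^{-1}\ln|u_n|\le0$. The uniform bound on the inverse transfer matrices gives $\varrho\ge-L$. The last inequality, with $j=n$, gives

$$\varrho\le\max_{0.19\le|t|\le0.81}\big[-L|t|+\varrho(1+t)\big],$$

which forces $\varrho\le-L$. The argument for $n\to-\infty$ is identical. ∎

## Appendix B: Absolutely continuous spectrum

The Aubry transformation

$$\psi_\phi(n)=\int\frac{dk}{2\pi}\,e^{ikn}\sum_l\Phi(k,l)\,e^{il(\phi+n\beta)}$$

is unitary. It maps the family of Hermitian chains, indexed by $\phi$, to a dual family indexed by $k$, through $(S,W)\to(W^{-1},S)$.

Under this map $\lambda\to1/\lambda$ and $\ell\to\ell-\ln\lambda$. Condition (4) holds for the dual with $(s_0,\mu_0)\to(s_0+\ln\lambda,\mu_0-\ln\lambda)$. The traces in Eq. (9) are interchanged, so $\gamma\to-\gamma$.

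Apart from their reality statements, Sec. IV and Appendix A use only the symmetry $\iota P=P$, so they apply to the dual. For almost every $k$, the dual therefore has pure point spectrum on $\{\gamma<0\}$, with exponentially decaying eigenvectors. The eigenvalues are simple, by constancy of the Wronskian.

As in Ref. [15], label these eigenvectors measurably by the position of the leftmost maximum of their modulus. Let $\Phi(k,\cdot)$ be a bounded measurable field that is either zero or such an eigenvector, with quasienergy $E(k)$ and leftmost maximum at $l=0$.

Multiplying $\psi_\phi$ by $e^{ij\phi}$ replaces $\Phi(k,l)$ by $\Phi(k+j\beta,l-j)$. For $j\ne0$ this is zero or a different eigenvector at the same $k$, so it is orthogonal to $\Phi(k,\cdot)$. All nonzero Fourier modes in $\phi$ of the spectral measure of $\psi_\phi$ therefore vanish. For almost every $\phi$, that measure is the image of $\|\Phi(k,\cdot)\|^2dk/2\pi$ under $k\mapsto E(k)$.

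Countably many such fields and their shifts span the spectral subspace of $\{\gamma<0\}$. It remains to show that preimages of null sets under $E(k)$ are null.

Each dual eigenvector gives a Bloch-type Floquet state of the original chain. Applying $Q^{-1}$ gives a solution $e^{ikn}b_k(\phi+n\beta)$ of Eq. (8), with $b_k$ continuous. Since $f_E$ is real, pairing the equations at $k$ and $k'$ yields

$$g\big[(e^{ik}-e^{ik'})I_++(e^{-ik}-e^{-ik'})I_-\big]=\int\bar b_{k'}\,(f_{E(k')}-f_{E(k)})\,b_k\,dx,$$

where $I_\pm=\int\bar b_{k'}(x)b_k(x\pm\beta)\,dx$.

The right side is $O(|E(k)-E(k')|)$. When $(k',b_{k'})$ is close to $(k,b_k)$, the left side divided by $k-k'$ is close to $-2g\operatorname{Im}(e^{ik}I_+)$. This is proportional to the Wronskian of the solution with its complex conjugate. It can vanish only if $2k\in\beta\mathbb Z+2\pi\mathbb Z$, and we discard this countable set.

By separability of the continuous functions, the remaining $k$ split into countably many measurable sets, on each of which $|k-k'|\le\text{const}\,|E(k)-E(k')|$. Preimages of null sets are therefore null. ∎

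## Appendix C: The high-frequency coefficients

Write $\gamma=\ln\lambda+\gamma_W-\gamma_S$ for the two traces in Eq. (9). For small complex $1/\omega$, both are holomorphic, even and uniformly $O(K^2)$. This gives the remainder in Eq. (13). Put $\chi_l=\sum_\pm(1-q^{\pm1})^l$, so that

$$\chi_1=4\sin^2\pi\alpha,\qquad \chi_3=-16\sin^3(\pi\alpha)\sin(3\pi\alpha).$$

**Power counting.** Expand $G_S$ in inverse powers of $gS$. A term of $\gamma_S$ of order $\omega^{-l}$ is homogeneous of degree $l$ in $gS$, $gS^{-1}$, $vW^{\pm1}$ and $E$. Only $gS$ can appear with a negative exponent.

Suppose the term has $r$ factors $vW^{\pm1}$ and $j$ factors $gS^{-1}$. Its trace vanishes unless $r$ is even and the exponent of $gS$ is $j$. It is then proportional to $E^{l-r-2j}$. Also $r\ge2$, because $P$ vanishes at $v=0$.

So the whole $\omega^{-2}$ term, and all $E$ dependence at order $\omega^{-4}$, come from $r=2$, $j=0$. The same holds for $\gamma_W$, with hopping and potential interchanged.

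**The trace $\gamma_W$.** We keep order $g^2$ and replace $\mathcal V$ by $z=vW$. Using $S^{\mp1}zS^{\pm1}=q^{\pm1}z$, the $S$-independent part of Eq. (6) is

$$\frac{g^2\chi_1}{\omega^2}\,z\Big[-\langle|\eta|^2\rangle+\sum_\pm\sum_{m\neq0}\frac{|\eta_m|^2q^{\pm1}z}{q^{\pm1}z-E+m\omega}\Big].$$

Its trace against $(z-E)^{-1}$ is obtained by dividing by $z$ and setting $z=E$. Since $\chi_1q(1-q)=-(1-q)^3$, the contribution is

$$-\frac{\chi_1g^2\langle|\eta|^2\rangle}{\omega^2}-\frac{\chi_3g^2\langle|\zeta|^2\rangle E^2}{\omega^4}+\cdots.\tag{C1}$$

**The trace $\gamma_S$.** Now put $z=gS$ and drop $gS^{-1}$. Then

$$\mathcal V+B=v\sum_\pm e^{i\eta y_\pm}W^{\pm1},\qquad y_\pm=(1-q^{\pm1})z/\omega .$$

We may replace $\tau\ln(G_SF)$ by $\tau\ln[(z-E)^{-1}F]$, because $\tau\ln[(z-E)^{-1}F_0]=0$. With $M_m(y)=(e^{i\eta y})_{-m}(e^{-i\eta y})_m$, the term of order $v^2$ is

$$-v^2\sum_\pm\oint\frac{dz}{2\pi i\,z(z-E)}\Big[\frac{M_0(y_\pm)}{2(q^{\pm1}z-E)}+\sum_{m\ne0}\frac{M_m(y_\pm)}{q^{\pm1}z-E+m\omega}\Big].$$

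The contour is a circle with $|E|<|z|\ll\omega$. The residues at $z=0$, $E$ and $q^{\mp1}E$ sum to

$$\frac{v^2}{E^2}\Big[\sum_\pm\frac{\Xi\big((1-q^{\pm1})E/\omega\big)}{1-q^{\pm1}}-1\Big],\qquad \Xi(y)=\sum_m\frac{y\,M_m(y)}{y-m}.$$

The odd moments of $\eta$ vanish, since $\eta(\pi-\theta)=-\eta(\theta)$. Through order $y^4$, the $m=0$ term of $\Xi$ is

$$1-\langle\eta^2\rangle y^2+\big(\tfrac14\langle\eta^2\rangle^2+\tfrac1{12}\langle\eta^4\rangle\big)y^4,$$

and the other terms sum to $(\langle\zeta\eta^2\rangle-\langle\zeta^2\rangle)y^4$. As $\sum_\pm(1-q^{\pm1})^{-1}=1$, the contribution is

$$-\frac{\chi_1v^2\langle\eta^2\rangle}{\omega^2}+\frac{\chi_3v^2\kappa E^2}{\omega^4}+\cdots.\tag{C2}$$

Subtracting Eq. (C2) from Eq. (C1) gives Eq. (14).

As a check, take a sawtooth $\eta$, which corresponds to kicked hopping. Then $\eta$ is real and $\kappa=-\langle\zeta^2\rangle$. Both $A$ and $C$ vanish at $v=|g|$, as the self-duality of the kicked Harper model requires.

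**Nonvanishing of $C$.** Let $0<|K|\le\frac12$ and $a=2|\eta_1|^2$. We use the bounds

$$\mathcal J_0\ge\tfrac{15}{16},\qquad |\mathcal J_1|\ge\tfrac{31}{64}|K|,\qquad |\mathcal J_m|\le\frac{(|K|/2)^m}{m!}.$$

They give $|\eta|,|\zeta|\le0.6$, $\langle|\eta|^2\rangle\le1.01a$ and $-\langle\zeta^2\rangle\ge0.99a$. Since $\langle\eta^2\rangle$ is real,

$$\kappa\ge a\,(0.99-1.01\times0.6-1.01\times0.03)>0 .$$

Also $\chi_3\ne0$ for irrational $\alpha$, so $C\neq0$. Finally, $\mathcal J_0^4\,(\langle|\zeta|^2\rangle+e^{2h}\kappa)$ is real analytic in $K$ on the whole line and not identically zero. Its zeros are therefore discrete. ∎
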